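\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\FF{\mathbf{F}}
\newcommand\aff{\mathbf{A}}
\newcommand\GG{\mathbf{G}}
\newcommand\symgrp{\mathfrak{S}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\sm{\mathrm{Sm}}
\newcommand\sch{\mathrm{Sch}}
\newcommand\sh{\mathrm{SH}}
\newcommand\dm{\mathrm{DM}}
\newcommand\tr{\mathrm{tr}}
\newcommand\eff{\mathrm{eff}}
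\newcommand\gp{\mathrm{gp}}
\newcommand\hf{\mathrm{H}\FF}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Wild linear quotients and the motivic Steenrod algebra]{Wild linear quotients and the motivic Steenrod algebra without desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the quotient of a vector space by a linear action of any finite group is built from smooth schemes in the stable Nisnevich motivic category of all schemes, once the characteristic is inverted. The same holds for every scheme smooth over such a quotient, and over any Noetherian base of finite dimension when the fixed loci are subbundles. This property implies Voevodsky's change-of-category comparison, and it can fail for schemes that have a resolution of singularities. The theorem is sharp: in every characteristic $p$ it is false for a four-dimensional representation of $\ZZ/p$ unless $p$ is inverted.

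As an application, we identify the bistable mod-$\ell$ motivic cohomology operations over every field of characteristic different from $\ell$, using neither resolution nor alterations. Hu did this in characteristic zero and anticipated the extension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Voevodsky showed that, over a field of characteristic zero, the bistable operations in mod-$\ell$ motivic cohomology are generated by the Bockstein, the reduced powers and the cohomology of the field \cite[Theorem~3.49]{VEM}. His argument passes through singular schemes. Motivic Eilenberg--MacLane spaces are assembled from symmetric powers, and their motives are computed on a category that contains these quotients. The answer must then be carried back along the inclusion $i$ of the smooth schemes. This requires the invertibility of the natural map
\[
\theta_F\colon M(i^*F)\longrightarrow i^*M(F)
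\]
from the motive of a restriction to the restriction of a motive. Voevodsky obtained it from resolution of singularities \cite[Theorem~1.21]{VEM}. Hoyois, Kelly and {\O}stv{\ae}r obtained it in characteristic $p\ne\ell$ from Gabber's theorem on alterations \cite{HKO}.

Hu \cite{Hu} recently removed desingularization from the argument in characteristic zero. He considers a linear representation $V$ of a finite group $G$ whose order is invertible in the field, and the complement $U\subset V$ of a $G$-stable arrangement of subspaces. He constructs a \emph{good stratification} of $U/G$, whose strata have tubular neighborhoods, and deduces that $\theta$ is invertible for $U/G$. Symmetric powers of all degrees enter the Eilenberg--MacLane spaces, so this suffices only in characteristic zero. In his introduction Hu expresses the expectation that an understanding of wild linear quotients would give the case $\ell\ne p$ without alterations.

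We confirm this by proving a stronger statement. Call a scheme $X$ \emph{smoothly generated away from $N$} if the map
\[
\colim_{Y\to X,\ Y\text{ smooth}}\Sigma^\infty_+Y\longrightarrow\Sigma^\infty_+X
\]
is an equivalence after inverting the integer $N$, in the stable motivic category built from \emph{all} schemes of finite type over the base. The topology is the Nisnevich topology, and no descent for blow-ups is imposed. Let $S$ be a Noetherian scheme of finite dimension, and let a finite group $G$ act linearly on a vector bundle $V$ over $S$. Suppose that the fixed locus of each subgroup is a subbundle; this is automatic over a field, and for permutation representations. Our main result, Theorem~\ref{thm:main}, is that \emph{every scheme smooth over $V/G$ is smoothly generated once we invert those primes which divide $|G|$ and are not invertible on $S$}. The same is true for the symmetric powers of smooth quasi-projective schemes (Corollary~\ref{cor:sym}).

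Over a perfect field of characteristic exponent $p$, it follows that $\theta$ is invertible with $\ZZ[1/p]$-coefficients for all finite linear quotients and for the motivic Eilenberg--MacLane spaces (Corollary~\ref{cor:theta} and Theorem~\ref{thm:em}). We then identify the bistable mod-$\ell$ operations over every field of characteristic different from $\ell$ (Theorem~\ref{thm:steenrod}). These results contain \cite[Corollary~3.5, Theorem~4.8 and Theorem~4.9(4)]{Hu}. In positive characteristic, the conclusions about $\theta$ and about operations were previously known through alterations \cite{HKO}. Smooth generation itself cannot be obtained from desingularization, since it already fails for a hypersurface in characteristic zero (Example~\ref{ex:char0}).

Our method replaces tubular neighborhoods by averaging. The vector group $V^G$ acts on $V/G$ by translation, and the deepest stratum is a single orbit, up to a purely inseparable morphism. Averaging a motivic spectrum on $V/G$ over this action does not change its homology, and makes it constant along the orbit. Constant spectra are controlled by the contraction of $V/G$ to its vertex. No equivariant complement to $V^G$ is needed. The averaging functor is borrowed from the theory of equivariant sheaves \cite{BL}, and the inseparability is handled by a theorem of Elmanto and Khan \cite{EK}. The induction on stabilizers and the use of the contraction come from \cite{Hu}.

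A change of method is unavoidable, and so is the inversion of $p$. For every prime $p$ we exhibit a hyperplane complement $U$ in a four-dimensional representation of $G=\ZZ/p$ in characteristic $p$ such that $U/G$ is not smoothly generated away from any $N$ prime to $p$ (Theorem~\ref{thm:sharp}). In particular $U/G$ has no good stratification. The obstruction is a logarithmic $2$-form on a space of jets.

We do not decide whether $\theta$ is invertible for wild quotients with mod-$p$ coefficients. This would follow from strong enough forms of resolution in positive characteristic; see \cite{PS} for recent announcements, none of which is used here. The operations for $\ell=p$ were determined by Bachmann and Hopkins \cite{BH}, by a method that is specific to that case and avoids cycles. Tausendpfund \cite{Tau} has given a new proof of the related Hopkins--Morel--Hoyois theorem over fields containing all $\ell$-power roots of unity.

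Section~\ref{sec:generation} introduces smooth generation and proves the averaging criterion, and Section~\ref{sec:quotients} applies it to finite quotients. Section~\ref{sec:comparison} derives the comparison of motives. Section~\ref{sec:em} treats Eilenberg--MacLane spaces and bistable operations. Section~\ref{sec:jets} contains the two counterexamples.

\section{Smooth generation}\label{sec:generation}
In this section and the next, $S$ is a Noetherian scheme of finite Krull dimension and $N\ge1$ is an integer. We write $\sch/S$ for the category of separated $S$-schemes of finite type and $\sm/S$ for the subcategory of smooth ones. We work with $\infty$-categories, so all colimits are homotopy colimits. Our aim here is the criterion of Proposition~\ref{prop:averaging}.

\subsection{Preliminaries}
A full subcategory $D\subset\sch/S$ is \emph{admissible} if it contains $S$ and $\aff^1$, is closed under finite products and coproducts, and contains every object of $\sch/S$ that is \'etale over one of its objects. Let $H(D)$ be the category of $\aff^1$-invariant Nisnevich sheaves of spaces on $D$, and let $\sh(D)$ be the stabilization of $H(D)_*$ with respect to $S^{2,1}$. If $D\subset\sm/S$, this is the usual category $\sh(S)$, because smooth schemes are locally \'etale over affine spaces.

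An inclusion $i\colon C\hookrightarrow D$ of admissible categories gives an adjunction
\[
i_!\colon H(C)\rightleftarrows H(D)\colon i^*.
\]
The restriction $i^*$ preserves motivic equivalences of presheaves, and $i_!$ is fully faithful \cite[Section~2.1]{HKO}. Both functors preserve colimits and finite products, and both preserve $S^{2,1}$. The adjunction therefore extends to $\sh(C)\rightleftarrows\sh(D)$. The extended functors are symmetric monoidal, preserve colimits, commute with $\Sigma^\infty$, and satisfy $i^*i_!\simeq\mathrm{id}$.

\begin{definition}[smooth generation]
Let $D$ be admissible and let $i$ be the inclusion of $D\cap\sm/S$. An object $F\in\sh(D)$ is \emph{smoothly generated away from $N$} if the counit $i_!i^*F\to F$ is an equivalence after inverting $N$. We apply the term to spaces and schemes through their suspension spectra. When $D$ is not mentioned, it is $\sch/S$.
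\end{definition}

Until the end of Section~\ref{sec:quotients} the integer $N$ is fixed, and we often omit the words ``away from $N$''.

\begin{lemma}\label{lem:closure}
Smoothly generated objects are closed under colimits, retracts, smash products and the suspensions $\Sigma^{a,b}$ for $a,b\in\ZZ$. They are preserved by restriction to a smaller admissible category.
\end{lemma}
\begin{proof}
An object $F$ is smoothly generated if and only if $F[1/N]$ lies in the essential image of $i_!$. This image is generated under colimits by the objects $\Sigma^{a,b}\Sigma^\infty_+U$ with $U$ \'etale over an affine space. These generators are closed under smash products and are preserved by restriction.
\end{proof}

\subsection{The local property}
\begin{definition}[local smooth generation]
A scheme $X\in\sch/S$ is \emph{locally smoothly generated} if every object of $\sm/X$ is smoothly generated as an $S$-scheme. It is locally smoothly generated \emph{at a point $x$} if some Nisnevich neighborhood of $x$ has this property.
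\end{definition}

The property clearly passes from $X$ to any smooth $X$-scheme.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(1)]
\item If $X$ is locally smoothly generated at each point, then it is locally smoothly generated.
\item Let $X'\to X$ be smooth, and let $x'\in X'$ lie over $x\in X$ and have the same residue field. If $X'$ is locally smoothly generated at $x'$, then so is $X$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), Noetherian induction shows that finitely many of the given neighborhoods form a Nisnevich cover. A smooth $X$-scheme is the colimit of the pullback of the \v{C}ech nerve of this cover, whose terms are smoothly generated.

For (2), we may assume that $X'$ is locally smoothly generated. By Hensel's lemma, $X'\to X$ has a section after we pass to a Nisnevich neighborhood of $x$. Then every smooth $X$-scheme $Y$ is a retract of $Y\times_XX'$.
\end{proof}

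For $X\in\sch/S$, the forgetful functor $\sm/X\to\sch/S$ induces a functor
\[
\phi_X\colon\sh(X)\longrightarrow\sh(\sch/S),
\]
left adjoint to restriction. It sends $\Sigma^{a,b}\Sigma^\infty_+Y$ to $\Sigma^{a,b}\Sigma^\infty_+Y$. Hence $X$ is locally smoothly generated if and only if $\phi_X(A)$ is smoothly generated for every $A\in\sh(X)[1/N]$. If $f\colon X'\to X$ is smooth and $f_\sharp$ is the left adjoint of $f^*$, a comparison of right adjoints gives
\begin{equation}\label{eq:sharp}
\phi_Xf_\sharp\simeq\phi_{X'}.
\end{equation}

\subsection{Averaging over a vector group}
We use homotopy invariance, smooth and proper base change, and the localization sequence
\begin{equation}\label{eq:localization}
j_\sharp j^*A\longrightarrow A\longrightarrow z_*z^*A
\end{equation}
for a closed immersion $z$ with open complement $j$; see \cite{MV} and \cite[Section~2.4]{CD}. We also use the theorem of Elmanto and Khan that a universal homeomorphism of $\FF_p$-schemes induces an equivalence on $\sh(-)[1/p]$ \cite[Theorem~2.1.1]{EK}. None of these results depends on resolution or alterations.

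\begin{lemma}\label{lem:radicial}
Let $h\colon T\to Z$ be a finite, surjective and radicial morphism in $\sch/S$ which is an isomorphism over $S[1/N]$. Then $h^*\colon\sh(Z)[1/N]\to\sh(T)[1/N]$ is fully faithful.
\end{lemma}
\begin{proof}
We must show that the unit $A\to h_*h^*A$ is invertible. By localization and proper base change, this can be checked over $Z[1/N]$ and over $Z\otimes\FF_p$ for the primes $p$ dividing $N$. Over the first scheme $h$ is an isomorphism. Over the others the theorem of Elmanto and Khan applies.
\end{proof}

\begin{proposition}[averaging]\label{prop:averaging}
Let $B\in\sm/S$, and let $\pi\colon X\to B$ be a morphism in $\sch/S$ with a section $o$. Let $t\colon T\to B$ be a vector bundle whose additive group acts on $X$ over $B$, and let $g\colon T\to X$ be the orbit map of $o$. Assume that
\begin{enumerate}[(1)]
\item $o\pi$ is $\aff^1$-homotopic over $B$ to the identity of $X$;
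\item $g$ is finite and radicial, and is a closed immersion over $S[1/N]$;
\item $X-g(T)$ is locally smoothly generated.
\end{enumerate}
Then $X$ is locally smoothly generated.
\end{proposition}
\begin{proof}
Let $A\in\sh(X)[1/N]$. We first show that the smooth generation of $\phi_X(A)$ depends only on the equivalence class of $g^*A$. Let $z\colon Z\to X$ be the scheme-theoretic image of $g$, with open complement $j$. By (3) and \eqref{eq:sharp}, the object $\phi_X(j_\sharp j^*A)$ is smoothly generated. By \eqref{eq:localization}, therefore, $\phi_X(A)$ is smoothly generated if and only if $\phi_X(z_*z^*A)$ is. By (2) and Lemma~\ref{lem:radicial}, $z^*A$ is determined up to equivalence by $g^*A$.

Let $a,q\colon T\times_BX\to X$ be the action and the projection, and put
\[
A'=q_\sharp a^*A.
\]
The maps $a$ and $q$ differ by an automorphism of $T\times_BX$, so both are vector bundle projections. Thus \eqref{eq:sharp} and homotopy invariance give
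\[
\phi_X(A')\simeq\phi_{T\times_BX}(a^*A)\simeq\phi_X(a_\sharp a^*A)\simeq\phi_X(A).
\]

Next let $a',q'\colon T\times_BT\to T$ be the addition and the second projection. We have $a\circ(1\times g)=g\circ a'$, and the square expressing $ta'=tq'$ is cartesian. Two applications of smooth base change give
\[
g^*A'\simeq q'_\sharp a'^*g^*A\simeq t^*t_\sharp g^*A\simeq g^*\pi^*Q,
\qquad Q=t_\sharp g^*A\in\sh(B)[1/N].
\]
By the first paragraph, it is now enough to show that $\phi_X(\pi^*Q)$ is smoothly generated for every $Q\in\sh(B)$. The functor $\phi_X\pi^*$ preserves colimits, so we may take $Q=\Sigma^{m,n}\Sigma^\infty_+Y$ with $Y\in\sm/B$. By (1), the scheme $X\times_BY$ is $\aff^1$-homotopy equivalent to $Y$, and $Y$ is smooth over $S$.
\end{proof}

\section{Finite linear quotients}\label{sec:quotients}
We now prove the main theorem. Quotients are scheme-theoretic, and unlabeled products are taken over $S$. We use freely that quotients by finite groups commute with flat base change, and that their points with values in an algebraically closed field are orbits.

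\subsection{Removing the Galois action}
Let a finite group $G$ act on a quasi-projective $S$-scheme $Y$, and let $y\in Y$. The \emph{decomposition group} $\Gamma$ of $y$ is its stabilizer as a point of the underlying space. The \emph{inertia group} $H$ is the kernel of the action of $\Gamma$ on the residue field. Put
\begin{equation}\label{eq:E}
W=\Gamma/H,\qquad E=\GL_{|W|,S}.
\end{equation}
The regular representation embeds $W$ in $E$, and we let $\Gamma$ act on $E$ by left multiplication through $W$. Then $W$ acts freely on $E$, and $E$ is an open subscheme of the permutation representation $\aff^{|W|^2}$.

\begin{lemma}\label{lem:twist}
Suppose that $(Y\times E)/\Gamma$ is locally smoothly generated at the image of every point of $Y\times E$ lying over $y$. Then $Y/G$ is locally smoothly generated at the image of $y$.
\end{lemma}
\begin{proof}
Let $\bar y$ be the image of $y$ in $Y/\Gamma$; its only preimage is $y$. The map $Y/\Gamma\to Y/G$ is \'etale at $\bar y$ with trivial residue field extension \cite[Expos\'e~V, Proposition~2.2]{SGA1}. So it suffices to treat $Y/\Gamma$ at $\bar y$.

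Remove from $Y$ the fixed loci of the elements of $\Gamma-H$. This leaves a $\Gamma$-stable open neighborhood of $y$, and now $W$ acts freely on $Y/H$. Hence $Y/H\to Y/\Gamma$ is a $W$-torsor, and
\[
(Y\times E)/\Gamma=(Y/H\times E)/W\longrightarrow Y/\Gamma
\]
is the associated $\GL_{|W|}$-torsor. It is smooth, and its fiber over $\bar y$ has a rational point by Hilbert's Theorem~90. Apply Lemma~\ref{lem:local}(2).
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $G$ be a finite group whose order is invertible on $S[1/N]$. Let $G$ act linearly on a vector bundle $V$ over $S$, and assume that the fixed-point scheme $V^H$ is a subbundle for every subgroup $H\le G$. Then every object of $\sm/(V/G)$ is smoothly generated away from $N$.
\end{theorem}

Over a field of characteristic $p>0$, the hypotheses hold with $N=p$ for every representation of every finite group. They hold with $N=1$ whenever $|G|$ is invertible on $S$.

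\begin{proof}
By Lemma~\ref{lem:local}(1), it suffices to show that $V/G$ is locally smoothly generated at the image of each point $y\in V$. We use induction on the order of the inertia group $H$ of $y$, for all pairs $(G,V)$ at once. With the notation of \eqref{eq:E}, put
\[
X=(V\times E)/\Gamma,\qquad T=(V^H\times E)/\Gamma,\qquad B=E/\Gamma.
\]
By Lemma~\ref{lem:twist}, it is enough to verify the hypotheses of Proposition~\ref{prop:averaging}.

Since $E\to B$ is a $W$-torsor, $B$ is smooth over $S$. The group $H$ acts trivially on $V^H\times E$, so $T$ is a vector bundle over $B$ by descent. Flat base change gives
\[
T\times_BX=(V^H\times V\times E)/\Gamma,
\]
so translation by $V^H$ descends to an action of $T$ on $X$. The zero section of $V$ descends to a section $o$ of $X\to B$. Its orbit map $g\colon T\to X$ is induced by the inclusion $V^H\subset V$.

Scalar multiplication on $V$ descends to the homotopy required in (1).

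The map $g$ is finite, because $V^H\times E$ is finite over $X$. It is radicial, because on geometric points it is an inclusion of sets of orbits. Over $S[1/N]$, taking $\Gamma$-invariants is exact, so $g$ is a closed immersion there. This proves (2).

Finally, $X-g(T)$ is an open subscheme of $(V\oplus\aff^{|W|^2})/\Gamma$, and this representation of $\Gamma$ satisfies the hypotheses of the theorem. The stabilizer of a geometric point $(v,e)$ of $V\times E$ is contained in $H$, since $W$ acts freely on $E$. It equals $H$ only if $v\in V^H$. Hence the inertia groups over $X-g(T)$ are proper subgroups of $H$. The induction hypothesis and Lemma~\ref{lem:local}(1) give (3). When $H$ is trivial, $X-g(T)$ is empty, which starts the induction.
\end{proof}

\begin{corollary}\label{cor:sym}
Let $Y$ be a smooth quasi-projective $S$-scheme of pure relative dimension $n$, and let $G\le\symgrp_d$ have order invertible on $S[1/N]$. Then $Y^d/G$ is locally smoothly generated away from $N$.
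\end{corollary}
\begin{proof}
Let $y\in Y^d$, and define $\Gamma$, $H$ and $E$ as above. The $d$ projections of $y$ lie in one fiber of an affine open subscheme of $Y$. Specialize them to closed points of that fiber. By the Chinese remainder theorem, there are $n$ functions which are \'etale coordinates at all these points. So, after shrinking $Y$, we may assume that there is an \'etale map $Y\to\aff^n$.

The induced map $Y^d\times E\to\aff^{nd}\times E$ is \'etale and $\Gamma$-equivariant. A geometric point over $y$ and its image both have stabilizer $H$. The strict henselization of a quotient is the ring of invariants of the stabilizer in the strict henselization upstairs. Therefore
\[
(Y^d\times E)/\Gamma\longrightarrow(\aff^{nd}\times E)/\Gamma
\]
is \'etale at the images of the points over $y$. Its target is open in the quotient of a permutation representation. Now apply Theorem~\ref{thm:main}, Lemma~\ref{lem:twist} and Lemma~\ref{lem:local}(1).
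\end{proof}

For $X\in\sch/S$, write $h_X$ for the presheaf that $X$ represents on $\sm/S$.

\begin{corollary}
Let $X$ be smooth over one of the quotients in Theorem~\ref{thm:main} or Corollary~\ref{cor:sym}. For every morphism $f\colon S'\to S$ of Noetherian schemes of finite dimension, the map
\[
f^*\Sigma^\infty_+h_X\longrightarrow\Sigma^\infty_+h_{X\times S'}
\]
is an equivalence in $\sh(S')[1/N]$.
\end{corollary}
\begin{proof}
Apply $i^*f^*$ to the counit of $\Sigma^\infty_+X$, and use $f^*i_!\simeq i_!f^*$ and $i^*i_!\simeq\mathrm{id}$.
\end{proof}

\section{Voevodsky's change-of-category comparison}\label{sec:comparison}
Let $k$ be a perfect field of characteristic exponent $p$ and let $R$ be a commutative ring. Let $i\colon C\hookrightarrow D$ be an inclusion of admissible categories with $C\subset\sm/k$. We show here that smooth generation implies the invertibility of $\theta$.

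\subsection{Preliminaries}
Let $\dm^\eff(D,R)$ be the stable category of complexes of presheaves of $R$-modules with transfers on $D$ that are $\aff^1$-invariant and satisfy Nisnevich descent. Let $M_D\colon H(D)_*\to\dm^\eff(D,R)$ be the reduced motive functor. Inverting $\GG=M_D(\GG_m,1)$ gives $\dm(D,R)$, and $M_D$ extends to a functor $\sh(D)\to\dm(D,R)$.

There is again an adjunction $(i_!,i^*)$ for presheaves with transfers. The functor $i^*$ preserves colimits and motivic equivalences, $i_!$ is fully faithful, and $M_Di_!\simeq i_!M_C$; see \cite[Corollary~1.20]{VEM} and \cite[Section~2.1]{HKO}. For $F\in H(D)_*$, applying $i^*M_D$ to the counit $i_!i^*F\to F$ gives the comparison map
\[
\theta_F\colon M_C(i^*F)\longrightarrow i^*M_D(F).
\]
As in \cite{Hu}, we call $F$ \emph{$\theta$-compatible} if $\theta_F$ is invertible. In \cite{VEM,Hu} this map is considered in the unstable category with transfers on $C$. That category is a full subcategory of $\dm^\eff(C,R)$ \cite[Theorem~1.15]{VEM}, so the two notions agree.

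\begin{lemma}\label{lem:cancel}
If $P\in\dm^\eff(D,R)$ becomes zero in $\dm(D,R)$, then $i^*P=0$.
\end{lemma}
\begin{proof}
Let $\Omega_\GG$ be the right adjoint of $-\otimes\GG$. It preserves colimits and commutes with $i^*$. The hypothesis gives $\colim_r\Omega_\GG^r(P\otimes\GG^{\otimes r})=0$. Thus it suffices to show that
\[
i^*P\longrightarrow\Omega_\GG\, i^*(P\otimes\GG)
\]
is invertible for all $P\in\dm^\eff(D,R)$. Both sides preserve colimits, so we may take $P=R_\tr(Y)$ with $Y\in D$.

Voevodsky's cancellation theorem \cite[Corollary~4.9]{VC} holds for arbitrary schemes of finite type. It says that the map of presheaves
\[
\ZZ_\tr(Y)\longrightarrow\underline{\Hom}\bigl(\ZZ_\tr(\GG_m,1),\,\ZZ_\tr(Y_+\wedge(\GG_m,1))\bigr)
\]
induces an objectwise quasi-isomorphism of Suslin complexes. The values of these presheaves are torsion-free, so this remains true after tensoring with $R$. Now restrict to smooth schemes. Since $k$ is perfect, the motivic localization of a presheaf with transfers is the sheafification of its Suslin complex, and this localization commutes with $\underline{\Hom}(\ZZ_\tr(\GG_m,1),-)$; see \cite[Lectures~14, 23 and~24]{MVW}. The claim follows.
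\end{proof}

\subsection{Smooth generation implies $\theta$-compatibility}
\begin{theorem}\label{thm:theta}
If $F\in H(D)_*$ is smoothly generated away from $N$ and $N$ is invertible in $R$, then $F$ is $\theta$-compatible.
\end{theorem}
\begin{proof}
Let $P$ be the cofiber of $M_D(i_!i^*F)\to M_D(F)$. The hypotheses imply that $P$ vanishes in $\dm(D,R)$. The cofiber of $\theta_F$ is $i^*P$, which is zero by Lemma~\ref{lem:cancel}.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $V$ be a finite-dimensional representation of a finite group $G$ over $k$, and let $X\in D$ be smooth over $V/G$; for instance, $X=U/G$ for a $G$-stable open subscheme $U\subset V$. If $p$ is invertible in $R$, or if $|G|$ is invertible in $k$, then $X_+$ is $\theta$-compatible.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $N=p$ or $N=1$, restrict to $D$ by Lemma~\ref{lem:closure}, and use Theorem~\ref{thm:theta}.
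\end{proof}

\section{Motivic Eilenberg--MacLane spaces}\label{sec:em}
We keep the notation of Section~\ref{sec:comparison}. We assume in addition that $D$ consists of seminormal schemes and is closed under quotients by finite groups. The seminormal quasi-projective schemes are an example. We first treat the Eilenberg--MacLane spaces and then determine the bistable operations.

\subsection{Smooth generation of Eilenberg--MacLane spaces}
Let $A$ be an abelian group and let $m>n\ge0$. Choose a simplicial torsion-free abelian group $A_\bullet$ whose only homotopy group is $A$, in degree $m-n$. The space $K(A,m,n)_D$ is represented by the simplicial presheaf $A_\bullet\otimes\ZZ_\tr(\GG_m^{\wedge n})$ on $D$. Its restriction $K(A,m,n)_C$ represents $H^{m,n}(-,A)$.

We use two results of Voevodsky about the category $D$. They hold over every perfect field, and their proofs involve no desingularization.
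\begin{enumerate}[(V1)]
\item For a smooth quasi-projective $Y\in D$, the presheaf $\ZZ_\tr(Y)[1/p]$ on $D$ is obtained from the presheaf of commutative monoids $\coprod_{d\ge0}\Sym^dY$ by completing to a group and inverting $p$ \cite[Theorem~3.7]{VEM}. For normal schemes this goes back to \cite[Theorem~6.8]{SV}.
\item For a prime $\ell\ne p$ and $R=\FF_\ell$, the motive $M_D(K(\FF_\ell,2n,n)_D)$ is a direct sum of Tate motives $\FF_\ell(b)[a]$ with $a\ge2b\ge0$ \cite[Corollary~3.28]{VEM}.
\end{enumerate}

\begin{theorem}\label{thm:em}
For every abelian group $A$ and all $m>n\ge0$, the space $K(A,m,n)_D$ is smoothly generated away from $p$. If $p$ acts invertibly on $A$, then no prime needs to be inverted. Consequently
\[
\theta\colon M_C(K(A,m,n)_C)\longrightarrow i^*M_D(K(A,m,n)_D)
\]
is an isomorphism whenever $p$ is invertible in $R$ or on $A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:closure}, the spaces that are smoothly generated away from $p$ are closed under colimits, retracts and finite products. By Corollary~\ref{cor:sym}, they include $L=\coprod_d\Sym^d(\GG_m^n)$.

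For any commutative monoid $L$, consider the category with objects $(x,y)\in L^2$ and with a morphism $(x,y)\to(x+z,y+z)$ for each $z\in L$. Its set of components is the group completion $L^\gp$. Each component is filtered: two of its objects map to a common one, and two parallel morphisms out of $(x,y)$ become equal after composition with $x$. Hence $L^\gp$ is equivalent to the nerve of this category, whose terms are finite powers of $L$. Applying this objectwise shows that the presheaf $L^\gp$ is smoothly generated away from $p$. By (V1), so is $\ZZ_\tr(\GG_m^n)[1/p]$, a sequential colimit of copies of $L^\gp$. So is its retract $\ZZ_\tr(\GG_m^{\wedge n})[1/p]$.

Take $A_\bullet$ degreewise free. Each term of $A_\bullet\otimes\ZZ_\tr(\GG_m^{\wedge n})[1/p]$ is a filtered colimit of finite powers of this retract. Therefore $K(A[1/p],m,n)_D$ is smoothly generated away from $p$.

For a connected simplicial abelian group $Q$, the classical localization theory of simple spaces gives $\Sigma^\infty(Q[1/p])\simeq(\Sigma^\infty Q)[1/p]$. Since $m>n$, we may apply this objectwise, and we obtain
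\[
\Sigma^\infty K(A[1/p],m,n)_D\simeq\bigl(\Sigma^\infty K(A,m,n)_D\bigr)[1/p].
\]
This proves the first two assertions. The last follows from Theorem~\ref{thm:theta}.
\end{proof}

\subsection{Bistable operations}
Fix a prime $\ell\ne p$ and take $R=\FF_\ell$. The rest of the argument follows the strategy of \cite[Section~3.4]{VEM}, with \'etale cohomology in place of Betti realization as in \cite[Section~3.3]{HKO}. We give it in full so that its inputs are visible.

Put $H=H^{*,*}(k,\FF_\ell)$. This ring vanishes in negative weights, and its weight-zero part is $\FF_\ell$ in degree $0$. Let $H^+$ be the ideal generated by the elements of positive weight.

A finitely supported sequence $I=(\epsilon_0,s_1,\epsilon_1,s_2,\dots)$ with $\epsilon_j\in\{0,1\}$ is \emph{admissible} if $s_j\ge\ell s_{j+1}+\epsilon_j$ for all $j\ge1$. Let $P^I=\beta^{\epsilon_0}P^{s_1}\beta^{\epsilon_1}\cdots$ be the corresponding composite of Voevodsky's operations \cite{VP}, and let $(a_I,b_I)$ be its bidegree. Then $a_I\ge2b_I$, and each weight $b_I$ occurs for only finitely many $I$.

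Write $K_n=K(\FF_\ell,2n,n)_C$, and let $\iota_n$ be its universal class. By Theorem~\ref{thm:em} and (V2), we may fix for each $n>0$ a decomposition
\begin{equation}\label{eq:split}
M_n:=M_C(K_n)(-n)[-2n]\simeq\bigoplus_\alpha\FF_\ell(b_\alpha)[a_\alpha],\qquad a_\alpha\ge2b_\alpha,
\end{equation}
in $\dm(C,\FF_\ell)$.

\begin{lemma}\label{lem:count}
If $\ell-1$ divides $n$ and $c<2n$, then the number of $\alpha$ with $a_\alpha\le c$ equals the number of admissible $I$ with $a_I\le c$.
\end{lemma}
\begin{proof}
We evaluate the theory $U\mapsto R\Gamma_{\text{\'et}}(U_{\bar k},\FF_\ell)$ on $K_n$ in two ways. It is $\aff^1$-invariant and has transfers, so it factors through motives. By \eqref{eq:split}, its reduced value in degree $2n+j$ is a product of copies of $\FF_\ell$, indexed by the $\alpha$ with $a_\alpha=j$.

On the other hand, Suslin rigidity shows that $\FF_\ell(n)$ is \'etale-locally quasi-isomorphic to $\mu_\ell^{\otimes n}\simeq\FF_\ell$ \cite[Theorem~10.3]{MVW}. So $K_n$ has a model that is \'etale-locally equivalent to the constant space $K(\FF_\ell,2n)$, and the same group is $\widetilde H^{2n+j}(K(\FF_\ell,2n);\FF_\ell)$. By the theorems of Serre and Cartan, for $j<2n$ its dimension is the number of admissible $I$ with $a_I=j$.
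\end{proof}

\begin{lemma}\label{lem:independent}
Let $P$ be a nontrivial $\FF_\ell$-linear combination of the admissible monomials of a fixed bidegree $(a,b)$. For all large $n$, the map $P\iota_n\colon M_n\to\FF_\ell(b)[a]$ is nonzero on some summand of \eqref{eq:split} with $(a_\alpha,b_\alpha)=(a,b)$.
\end{lemma}
\begin{proof}
Let $Y=((\aff^e-\{0\})/\mu_\ell)^d$. By \cite[Sections~6 and~9]{VP}, the quotient of $H^{*,*}(Y,\FF_\ell)$ by the ideal generated by $H^+$ is
\[
\Lambda[u_1,\dots,u_d]\otimes\FF_\ell[v_1,\dots,v_d]/(v_1^e,\dots,v_d^e),
\qquad |u_j|=(1,1),\quad |v_j|=(2,1).
\]
By the Cartan formulas, the operations descend to this quotient. There $\beta$ is the derivation with $\beta u_j=v_j$ and $\beta v_j=0$, and $\sum_sP^s$ is the ring homomorphism with $u_j\mapsto u_j$ and $v_j\mapsto v_j+v_j^\ell$. This holds for $\ell=2$ as well, because the correction terms have coefficients in $H^+$.

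We claim that the $P^I$ act linearly independently on these quotients as $d$ and $e$ vary. The argument is the classical one \cite[Chapter~VI]{SE}. Take a nontrivial homogeneous relation $\sum c_IP^I=0$ of least degree; this degree is positive. Consider the rightmost position in which some $I$ with $c_I\ne0$ has a nonzero entry. Let $x$ be any class, and let $u,v$ be a new pair of variables. Apply the relation to $ux$ if this position is $\epsilon_r$, and to $vx$ if it is $s_r$. Then take the coefficient of $v^{\ell^r}$.

The total power sends $v^{\ell^j}$ to $v^{\ell^j}+v^{\ell^{j+1}}$. Hence only the sequences with a nonzero entry in the chosen position contribute. Such a sequence contributes $c_IP^{I'}x$, where $I'$ is obtained from $I$ by replacing $s_j$ with $s_j-\ell^{r-j}$ for $1\le j\le r$, and $\epsilon_r$ with $0$. The sequences $I'$ are admissible and distinct, so we get a nontrivial relation of lower degree. This contradiction proves the claim.

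We can therefore choose $Y$ and a monomial $w\in H^{2q-j,q}(Y,\FF_\ell)$, with $j\ge0$, such that $Pw\notin H^+\cdot H^{*,*}(Y,\FF_\ell)$. For $n\ge q$, the class $w$ corresponds to a map
\[
S^{2(n-q)+j,\,n-q}\wedge Y_+\longrightarrow K_n.
\]
By compactness, the induced map of motives factors through finitely many summands of \eqref{eq:split}. The component of $P\iota_n$ on the summand $\alpha$ lies in $H^{a-a_\alpha,b-b_\alpha}$. If the components with $(a_\alpha,b_\alpha)=(a,b)$ all vanished, then every component would lie in $H^+$, contrary to the choice of $w$.
\end{proof}

Let $\cA^{*,*}(k,\FF_\ell)$ be the algebra of operations generated by $H$, $\beta$ and the $P^s$. In the next theorem $k$ need not be perfect.

\begin{theorem}\label{thm:steenrod}
Let $k$ be a field and let $\ell$ be a prime different from its characteristic. Then the maps
\[
\cA^{*,*}(k,\FF_\ell)\longrightarrow\varprojlim_n\widetilde H^{*+2n,*+n}\bigl(K(\FF_\ell,2n,n)_{\sm/k},\FF_\ell\bigr)\longleftarrow[\hf_\ell,\Sigma^{*,*}\hf_\ell]
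\]
are isomorphisms, and the admissible monomials form a basis over $H^{*,*}(k,\FF_\ell)$. The mod-$\ell$ motive of $\hf_\ell$ is $\bigoplus_I\FF_\ell(b_I)[a_I]$.
\end{theorem}
\begin{proof}
Suppose first that $k$ is perfect. The motive of $\hf_\ell$ is $\cM=\colim_nM_n$. By the Milnor exact sequence, the right-hand map in the statement is surjective. So we may lift each $P^I$ to a map $\cM\to\FF_\ell(b_I)[a_I]$. For an integer $c$, put $Q_c=\bigoplus_{a_I\le c}\FF_\ell(b_I)[a_I]$.

Fix $c$, and let $n$ be a large multiple of $\ell-1$. Write $M_n=M_n'\oplus M_n''$, where $M_n'$ collects the summands with $a_\alpha\le c$. The matrix of $M_n'\to Q_c$ is block triangular with respect to weight. Its diagonal part consists of one matrix over $\FF_\ell$ for each bidegree. These matrices are surjective by Lemma~\ref{lem:independent}, applied to the finitely many $P$ of degree at most $c$. By Lemma~\ref{lem:count} they are then bijective. Thus $M_n'\to Q_c$ is invertible, and the fiber of $M_n\to Q_c$ is equivalent to $M_n''$.

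Let $F=M_C(U_+)(j)[r]$, with $U$ smooth and $j,r\in\ZZ$. Such objects are compact generators of $\dm(C,\FF_\ell)$. By \cite[Theorem~3.6]{MVW},
\[
\Hom(F,\FF_\ell(b)[a])=H^{a-r,b-j}(U,\FF_\ell)=0\qquad\text{if }a-b>r-j+\dim U.
\]
The summands of $M_n''$ satisfy $a_\alpha-b_\alpha\ge a_\alpha/2>c/2$. Passing to the colimit over $n$, we find that $\Hom(F,\cM)\to\Hom(F,Q_c)$ is bijective for all sufficiently large $c$. The same estimate shows that $\Hom(F,\FF_\ell(b_I)[a_I])=0$ for almost all $I$. Therefore both maps
\begin{equation}\label{eq:motive}
\cM\longrightarrow\prod_I\FF_\ell(b_I)[a_I]\longleftarrow\bigoplus_I\FF_\ell(b_I)[a_I]
\end{equation}
are equivalences.

Over an arbitrary field, the spaces $K_n$, the spectrum $\hf_\ell$ and the operations $P^I$ are pulled back from the prime field \cite[Sections~2.2--2.4]{HKO}. So the decomposition of $\cM$ given by \eqref{eq:motive} and the equivalences $M_n'\simeq Q_c$ hold over every field.

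Only finitely many $I$ have bounded weight. It follows that $[\hf_\ell,\Sigma^{*,*}\hf_\ell]=\Hom(\cM,\FF_\ell(*)[*])$ is the free $H$-module on the chosen lifts of the $P^I$. The equivalences $M_n'\simeq Q_c$ show that the images of these lifts in the inverse limit remain linearly independent over $H$. Hence the right-hand map is bijective, and the $P^I$ form a basis of the inverse limit. Since they belong to the subalgebra $\cA^{*,*}(k,\FF_\ell)$, the left-hand map is bijective too.
\end{proof}

\section{Jet obstructions}\label{sec:jets}
In this section $k$ is any field. We construct an obstruction to smooth generation. It shows that Theorem~\ref{thm:main} does not extend to arbitrary singularities, and that the characteristic has to be inverted.

\subsection{Jets of smoothly generated schemes}
Let $K/k$ be a field extension, and let $A$ be a finite local $K$-algebra with residue field $K$. For $X\in\sch/k$, define a presheaf on $\sm/K$ by
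\[
J_AX(U)=\Hom_k(U\otimes_KA,X).
\]
We call its sections \emph{jets}. The map $J_AX\to J_KX$ induced by $A\to K$ sends a jet to its \emph{center}.

\begin{lemma}\label{lem:jets}
Let $X$ be smoothly generated away from $N$. Let $\cF$ be a sheaf of sets on $\sm/K$ of the form $\Omega^\infty E$, with $E\in\sh(K)[1/N]$. Then every map of presheaves $J_AX\to\cF$ factors through $J_KX$.
\end{lemma}
\begin{proof}
The functor $J_A$ preserves finite products and sends $\aff^1$ to an affine space. If $Y'\to Y$ is \'etale, then $J_AY'=J_AY\times_{J_KY}J_KY'$. It follows that $J_A$ sends Nisnevich squares to pushouts of sheaves. It also follows that $J_AY\to J_KY$ is a motivic equivalence for smooth $Y$, since locally on $Y$ it is a projection with an affine space as fiber.

Hence $Y\mapsto(\Sigma^\infty_+J_AY\to\Sigma^\infty_+J_KY)$ extends to a colimit-preserving symmetric monoidal functor from $\sh(\sch/k)$ to the category of arrows in $\sh(K)$. It takes the image of $i_!$ to invertible arrows. So $\Sigma^\infty_+J_AX\to\Sigma^\infty_+J_KX$ is an equivalence after inverting $N$. Now take maps into $E$.
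\end{proof}

\begin{example}\label{ex:char0}
Let $k=K$ be algebraically closed of characteristic zero. Let $X\subset\aff^3$ be defined by $f=f_4+f_5$, where $f_4=x^4+y^4+z^4$ and $f_5=x^2y^2z$. We show that $X$ is not smoothly generated away from any $N$, although it is $\theta$-compatible by \cite[Theorem~1.21]{VEM}.

Put $\fm=(x,y,z)$ and $A=k[x,y,z]/((f)+\fm^6)$. For a jet $\varphi$, let $\delta(\varphi)$ be the determinant of its linear part. Suppose that $\varphi\in J_AX(k)$ and $\delta(\varphi)\ne0$. Then $f$ has order at least $4$ at the center of $\varphi$. Since $\partial_x^3f=24x$, and likewise for $y$ and $z$, the center is the origin. So $\varphi$ is an automorphism of $A$.

The linear parts of the automorphisms of $A$ form a group that preserves $f_4$ up to scalars. This group maps to the finite automorphism group of the Fermat quartic curve, and the kernel consists of scalars. If a scalar $\lambda$ is the linear part of $\varphi$, then $f\circ\varphi\equiv(\lambda^4+l)f$ modulo $\fm^6$ for some linear form $l$. Comparing the terms of degree $5$ modulo $(x^3,y^3,z^3)$ gives $\lambda^5=\lambda^4$, so $\lambda=1$.

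Thus $\delta$ takes finitely many values, and the indicator function of $\delta\ne0$ is a map from $J_AX$ to the constant sheaf $\QQ=\Omega^\infty\mathrm{H}\QQ$. It separates the tautological jet from the constant jet at the origin. Lemma~\ref{lem:jets} gives the conclusion.
\end{example}

\subsection{The characteristic must be inverted}
\begin{theorem}\label{thm:sharp}
Let $k$ be a field of characteristic $p>0$. Let a generator of $G=\ZZ/p$ act on $V=\aff^4$ by
\[
(s,t,x,y)\longmapsto(s,t,x+s,y+t).
\]
Let $V^\circ$ be the complement of the hyperplanes $x=js$ and $y=jt$ for $j\in\FF_p$. Then $X=V^\circ/G$ is smoothly generated away from $N$ if and only if $p$ divides $N$. In particular, $X$ has no good stratification in the sense of \cite[Definition~2.6]{Hu}.
\end{theorem}
\begin{proof}
If $p$ divides $N$, then Theorem~\ref{thm:main} applies. The induction in the proof of \cite[Theorem~3.4]{Hu} uses only homotopy invariance, Nisnevich excision and two-out-of-three for cofiber sequences. It therefore shows that a scheme with a good stratification is smoothly generated with $N=1$. It remains to rule out smooth generation when $N$ is prime to $p$.

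\emph{The quotient.} The invariants $s$, $t$, $u=sy-tx$, $a=x^p-s^{p-1}x$ and $b=y^p-t^{p-1}y$ satisfy
\[
f(s,t,u,a,b):=u^p+at^p-bs^p-(st)^{p-1}u=0.
\]
This hypersurface is a weighted cone, and it is smooth outside the locus $s=t=u=0$, which has codimension two. So it is integral and normal. Both it and $V/G$ are finite of degree $p$ over $\aff^4_{s,t,a,b}$, so they coincide. The open subscheme $X$ is given by $ab\ne0$.

\emph{The jets.} Let $K=k(\xi,\eta)$ be a rational function field, and put
\[
f_0=f(s,t,u,\xi,\eta),\qquad\fm=(s,t,u),\qquad A=K[s,t,u]/((f_0)+\fm^{2p}).
\]
Let $U\in\sm/K$ be connected, and let $\varphi=(\tilde s,\tilde t,\tilde u,\tilde a,\tilde b)\in J_AX(U)$ have center $(s_0,t_0,u_0,a_0,b_0)$. Let $s_1,t_1,u_1$ be the linear parts of $\tilde s,\tilde t,\tilde u$. They are linear forms in $s,t,u$; let $\delta\in\cO(U)$ be their determinant. Call a point of $U$ \emph{special} if $s_0,t_0,u_0$ vanish there and $\delta$ does not. Using absolute differentials, define
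\[
\omega(\varphi)=
\begin{cases}
d\log a_0\wedge d\log b_0&\text{if the generic point of $U$ is special,}\\
0&\text{otherwise.}
\end{cases}
\]
We will show that $\omega$ is natural in $U$. It is then a map from $J_AX$ to $\Omega^2_{\log}$, which is $\Omega^\infty\Sigma^{2,2}\hf_p$ by the theorem of Geisser and Levine \cite{GL}. The jets $(s,t,u,\xi,\eta)$ and $(0,0,0,\xi,\eta)$ have the same center, and $\omega$ takes the values $d\log\xi\wedge d\log\eta\ne0$ and $0$ on them. Lemma~\ref{lem:jets} then finishes the proof.

For naturality it suffices to prove the following: if exactly one of a point $z\in U$ and the generic point of $U$ is special, then $da_0\wedge db_0$ vanishes in $\Omega^2_{k(z)}$.

\emph{Case 1: only $z$ is special.} Then $s_0,t_0,u_0$ lie in the maximal ideal of the regular local ring $\cO_{U,z}$, and they are not all zero. Let $r\ge1$ be the least of their orders, and let $\bar s,\bar t,\bar u$ be their classes in degree $r$ of the associated graded ring, which is a polynomial ring over $k(z)$. Since $(2p-1)r>pr$, the equation $f=0$ gives
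\[
\bar u^p+a_0(z)\bar t^p-b_0(z)\bar s^p=0.
\]
Comparing coefficients, we find that $1$, $a_0(z)$ and $b_0(z)$ are linearly dependent over $k(z)^p$. Hence $da_0\wedge db_0$ vanishes in $\Omega^2_{k(z)}$.

\emph{Case 2: only the generic point is special.} Then $s_0=t_0=u_0=0$, $\delta\ne0$ and $\delta(z)=0$. Over the function field $F$ of $U$, lift the components of $\varphi$ to polynomials. Then $f(\varphi)\equiv\tilde wf_0$ modulo $\fm^{2p}$ for a polynomial $\tilde w$; let $w$ be its constant term. Taking the terms of degree $p$, and then the terms of degree $2p-1$ modulo $(s^p,t^p,u^p)$, gives
\begin{align}
u_1^p+a_0t_1^p-b_0s_1^p&=w\,(u^p+\xi t^p-\eta s^p),\label{eq:degp}\\
(s_1t_1)^{p-1}u_1&\equiv w\,(st)^{p-1}u\pmod{(s^p,t^p,u^p)}.\label{eq:deg2p}
\end{align}

Equation \eqref{eq:degp} says that a matrix with entries in $F^p$ and determinant $\delta^p$ takes the vector $(-b_0,a_0,1)$ to $w(-\eta,\xi,1)$. In particular $w\ne0$. The form
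\[
v_1\,dv_2\wedge dv_3-v_2\,dv_1\wedge dv_3+v_3\,dv_1\wedge dv_2
\]
is multiplied by the determinant when such a matrix is applied to $v\in F^3$, and by $w^3$ when $v$ is multiplied by $w$. Therefore
\begin{equation}\label{eq:chi}
da_0\wedge db_0=\chi\,d\xi\wedge d\eta,\qquad\chi=w^3/\delta^p.
\end{equation}

We claim that $\chi^{2(p-1)}=\delta^{p(p-1)}$. If $p=2$, then \eqref{eq:deg2p} reads $\delta=w$, so $\chi=\delta$. Suppose that $p$ is odd. In $F[s,t,u]/(s^p,t^p,u^p)$, the linear forms annihilating $(st)^{p-1}u$ are spanned by $s$ and $t$. The same holds in the coordinates $s_1,t_1,u_1$. By \eqref{eq:deg2p}, the forms $s_1,t_1$ are therefore combinations of $s$ and $t$. Let $\Delta$ be their determinant and let $e$ be the coefficient of $u$ in $u_1$, so that $\delta=\Delta e$. The group $\GL_2$ acts on the socle of $F[s,t]/(s^p,t^p)$ through $\det^{p-1}$, so \eqref{eq:deg2p} gives $w=\Delta^{p-1}e$. The coefficient of $u^p$ in \eqref{eq:degp} gives $w=e^p$. Hence $\delta^{p-1}=e^{2(p-1)}$ and $\chi^{p-1}=e^{p(p-1)}$, which proves the claim.

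Since $U$ is normal, the claim shows that $\chi$ is a regular function on $U$ and that it vanishes at $z$. The sheaf $\Omega^2_U$ is torsion-free, so \eqref{eq:chi} holds on all of $U$. Thus $da_0\wedge db_0$ vanishes in $\Omega^2_{k(z)}$, as required.
\end{proof}

\end{document}
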